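\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}

\title[Singularities of matrix semicircles via AM--GM]
{Singularities of matrix semicircles via the\\ arithmetic--geometric mean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

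\begin{abstract}
Kargin determined the leading singularity at the origin of the spectral
density of a binary matrix semicircle $A_1\otimes s_1+A_2\otimes s_2$, using a
separate method for each of the three types of canonical cells. We give one
short proof for all three. On the imaginary axis, the Cauchy transform is
proportional to the derivative of the minimum of an explicit function of two
matrices. For a Jordan block of size $n$, the arithmetic--geometric mean
inequality bounds this minimum from below, and an explicit pair of matrices
attains the bound to leading order. This gives the exponent $(n-1)/(n+1)$, the
sharp constant and an error term. Kargin's theorems on scaling invariance and
spectral coincidence follow by changes of variables. As a complement, we compute
the constant for regular pencils that are not in canonical form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

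\section{Introduction}

Let $A_1,\dots,A_r\in M_d(\C)$ be Hermitian and let $s_1,\dots,s_r$ be free
standard semicircular variables. The \emph{matrix semicircle} of the pencil
$A=\sum_iA_ix_i$ is $S=\sum_iA_i\otimes s_i$. Its scalar spectral measure
$\mu_A$ depends only on the \emph{covariance map} $\eta_A(X)=\sum_iA_iXA_i^*$.
We identify a pencil with the tuple of its coefficients. We call $A$
\emph{full} if $\mu_A$ has no atom at $0$; by \cite{HMS} this agrees with the
algebraic notion.

The density $f_A$ of a full pencil can be unbounded at the origin. In
\cite{K-sing}, Kargin proved three results about this singularity, the main one
being its classification for $r=2$ (Result~B). Our purpose is to give a much
shorter proof of that classification. The method yields the other two results as
well, and we keep his lettering.

\subsection*{Result A: Scaling preserves the exponent}

Two covariance maps are \emph{symmetrically scalable} to each other if
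$\eta_B(X)=b\,\eta_A(b^*Xb)\,b^*$ for some invertible $b$.

\begin{mdframed}
\begin{thmA}
Let $A$ be a full Hermitian pencil. Then $f_A(x)\sim C_A|x|^{-\alpha}$ as
$x\to0$, for some $C_A>0$ and $\alpha\in[0,1)$. If $B$ is Hermitian and $\eta_B$
is symmetrically scalable to $\eta_A$, then $B$ is full and
$f_B(x)\sim C_B|x|^{-\alpha}$, with $C_B>0$ and the same $\alpha$.
\end{thmA}
\end{mdframed}

\subsection*{Result B: The singularity of a binary pencil}

Let $F_n$ and $G_n$ be the $n\times n$ matrices with ones in the positions
$j+k=n+1$ and $j+k=n$, respectively, and zeros elsewhere. A binary pencil is
\emph{regular} if $\det(x_1A_1+x_2A_2)\not\equiv0$. Up to signs and the order of
the two variables, the cells in the Lancaster--Rodman form \cite{LR} of a regular
Hermitian pencil are listed below. To each we attach a length $n^*$ and a modulus
$\gamma$.
\[
\renewcommand{\arraystretch}{1.5}
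\begin{array}{llcc}
\hline
\text{Type}&(A_1,A_2)&n^*&\gamma\\
\hline
\text{I}&(F_n,\ G_n)&n&0\\
\text{II}&(F_n,\ aF_n+G_n),\quad a\in\R&n&|a|\\
\text{III}&\Bigl(F_{2m},\ \Bigl(\begin{smallmatrix}0&\beta F_m+G_m\\
\bar\beta F_m+G_m&0\end{smallmatrix}\Bigr)\Bigr),\quad\beta\in\C\setminus\R&m&|\beta|\\[4pt]
\hline
\end{array}
\]

\begin{mdframed}
\begin{thmB}
\textup{(i)} For a cell of any type, with $n=n^*$ and $c=1+\gamma^2$,
\[
f_A(x)=\frac{\sin\bigl(\pi/(n+1)\bigr)}{\pi n}\;c^{-\frac{2n-1}{n+1}}\;
|x|^{-\frac{n-1}{n+1}}\Bigl(1+O\bigl(|x|^{\frac2{n+1}}\bigr)\Bigr),
\qquad x\to0.
\]
\textup{(ii)} A Hermitian binary pencil is full if and only if it is regular. In
that case $f_A(x)\sim C|x|^{-(n-1)/(n+1)}$ with $C>0$, where $n$ is the size of
the largest Jordan block of the pencil, or equivalently the largest $n^*$ among
its cells.
\end{thmB}
\end{mdframed}

The constant $C$ in (ii) is not invariant under congruence. We evaluate it in
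Theorem~\ref{thm:constant}, which is not needed for Theorems A--C.

\subsection*{Result C: Equal spectra in different scaling classes}

The last result shows that $\mu_A$ does not determine the scaling class of
$\eta_A$.

\begin{mdframed}
\begin{thmC}
The Type~III cell of size $2m$ with parameter $\beta$ and the direct sum of two
Type~II cells of size $m$ with parameter $|\beta|$ have equal spectral measures.
Their covariance maps are not symmetrically scalable to each other.
\end{thmC}
\end{mdframed}

\subsection*{Contributions and context}

The proof of Theorem~B in \cite{K-sing} finds the asymptotics of the whole
matrix-valued Cauchy transform. For Type~I it uses an integral of motion of the
McMillan map, together with an expansion taken from \cite{KR}. For Type~II it uses
a Lyapunov--Schmidt reduction with a kernel of dimension $\lfloor n^2/4\rfloor$,
carried to second order and then recentered. Type~III is reduced to Type~II.

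We estimate a single number instead, the minimum $\Phi_A(u)$ of the function
\eqref{eq:energy} below. A minimum can be bounded from both sides without locating
the minimizer, so no linearization or stability analysis is needed. Moreover,
$\Phi_A$ makes sense for non-Hermitian pencils, and in that larger class every
cell is one Jordan block or two. Proposition~\ref{prop:block} therefore replaces
all three analyses. It also explains the exponent: the minimization balances $n+1$
positive terms whose product is of order $u^2$, so each is of order $u^{2/(n+1)}$.
The only input from free probability is Speicher's equation.

\emph{Relation to prior work.}
The exponent for Type~I goes back to Kr\"uger and Renfrew \cite{KR} and to
Kolupaiev \cite{Kol}, who studied variance profiles. The non-singular case, for
any $r$, is characterized in \cite{K-alg}.

The variational principle is a variant of known ones. Ajanki, Erd\H os and Kr\"uger
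\cite[\S6.2]{AEK} describe the solution of the vector Dyson equation on the
imaginary axis as a minimizer, and \eqref{eq:energy} is a two-sided matrix form of
their functional. At $u=0$ it computes Gurvits' capacity \cite{Gur}, which Mai and
Speicher \cite{MS} related to the Fuglede--Kadison determinant of $S$. Kargin
\cite{K-FK} gives a variational formula for the determinant of shifted
semicircles, and identifies the critical value of the Dyson action as a primitive
of the Cauchy transform. What we add is the evaluation of the minimum near $u=0$
by triangularization and the arithmetic--geometric mean (AM--GM) inequality.

Three ideas are taken from \cite{K-sing}: the use of algebraicity to pass to the
real axis, the two-sided comparison behind Theorem~A, and the pair of observations
behind Theorem~C (a diagonal gauge, and the real span of the coefficients as an
invariant). Our comparisons refer to the July 2026 text of \cite{K-sing}, the only
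one available to us. The same arXiv record also appears under the title
\emph{Binary matrix semicircles and the poles of inverse matrix pencils}. That
title suggested stating Theorem~\ref{thm:constant} in terms of poles. A revised
version may contain this formula, and we claim no priority for it.

\subsection*{Organization of the paper}

Part~I applies to any number of variables. Section~\ref{sec:min} relates $\Phi_A$
to the density, and Section~\ref{sec:inv} proves Theorem~A. Part~II treats binary
pencils: Theorem~B(i) is proved in Section~\ref{sec:cells}, Theorem~C in
Section~\ref{sec:III}, and Theorem~B(ii) in Section~\ref{sec:class}. The appendix
contains a short proof of algebraicity.

\part{General principles}

\section{Matrix semicircles and a minimization problem}\label{sec:min}

Throughout, $\Tr$ is the unnormalized trace and $\|X\|^2=\Tr X^*X$. For a
Hermitian pencil $A$, let $\mathbb E$ be the entrywise expectation and put
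\[
W(u)=\mathbb E\bigl[(u+iS)^{-1}\bigr],\qquad\text{so that}\qquad
\Tr W(u)=d\int\frac{\mu_A(dt)}{u+it},\qquad \Rea u>0.
\]
The function $W$ is holomorphic and its operator norm is at most $1/\Rea u$. It
satisfies Speicher's equation (see \cite{HRS})
\begin{equation}\label{eq:speicher}
\eta_A(W)\,W+uW=I .
\end{equation}
Since $(-s_i)$ has the same joint distribution as $(s_i)$, for $u>0$ we have
$W(u)=\mathbb E[u(u^2+S^2)^{-1}]$, which is positive definite.

\begin{definition}
Let $A$ be any pencil of size $d$, Hermitian or not. For $u\ge0$ and
$P,Q\in GL_d(\C)$ put
\begin{equation}\label{eq:energy}
\EE^A_u(P,Q)=\sum_i\|PA_iQ\|^2+u\|P\|^2+u\|Q\|^2-\log|\det PQ|^2 .
\end{equation}
The \emph{potential} of $A$ is $\Phi_A(u)=\inf_{P,Q}\EE^A_u(P,Q)$.
\end{definition}

We omit the superscript when $A$ is clear. Since $\EE_u$ increases with $u$,
exchanging two infima gives $\Phi_A(0)=\lim_{u\downarrow0}\Phi_A(u)$, which may be
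$-\infty$. Also, $\EE_u(UP,QU')=\EE_u(P,Q)$ for unitary $U,U'$. By the QR and RQ
factorizations, \emph{the infimum may be taken over upper triangular $P$ and $Q$}.

\begin{proposition}[Variational principle]\label{prop:var}
If $A$ is Hermitian and $u>0$, the infimum is attained at $P=Q=W(u)^{1/2}$, and
\[
\Phi_A'(u)=2\Tr W(u).
\]
\end{proposition}

\begin{proof}
Put $V=W(u)^{1/2}$ and $\tilde A_i=VA_iV$. Then \eqref{eq:speicher} becomes
$\sum_i\tilde A_i^2+uV^2=I$. Write an arbitrary pair as $(PV,VQ)$, and take
spectral decompositions $P^*P=\sum_jx_je_je_j^*$ and $QQ^*=\sum_ky_kg_kg_k^*$ in
orthonormal bases. The nonnegative numbers
\[
m_{jk}=\sum_i|e_j^*\tilde A_ig_k|^2,\qquad a_j=u\|Ve_j\|^2,\qquad b_k=u\|Vg_k\|^2
\]
then satisfy $a_j+\sum_km_{jk}=1$ and $b_k+\sum_jm_{jk}=1$. Hence, with
$h(t)=t-\log t$,
\[
\EE_u(PV,VQ)+2\log\det W(u)
=\sum_{j,k}m_{jk}\,h(x_jy_k)+\sum_ja_j\,h(x_j)+\sum_kb_k\,h(y_k).
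\]
As $h$ is smallest at $t=1$, the right side is smallest at $P=Q=I$. This proves
the first claim and shows that $\Phi_A$ is smooth on $(0,\infty)$. With $V$ fixed,
the affine function $v\mapsto\EE_v(V,V)$ lies above $\Phi_A$ and touches it at
$v=u$. So $\Phi_A'(u)$ equals its slope, $2\|V\|^2=2\Tr W(u)$.
\end{proof}

\begin{lemma}[Algebraicity]\label{lem:alg}
The entries of $W$ are algebraic over $\C(u)$.
\end{lemma}

Such statements are well known \cite{AZ,SS}; a proof is in Appendix~\ref{app:alg}.

\begin{proposition}[From the potential to the density]\label{prop:density}
A Hermitian pencil $A$ is full if and only if $\Phi_A(0)>-\infty$. In that case,
for small $u>0$ there is a convergent Puiseux expansion
\begin{equation}\label{eq:phi-series}
\Phi_A(u)-\Phi_A(0)=\sum_{\nu\ge\theta}K_\nu u^\nu,
\qquad 0<\theta\le1,\quad K_\theta>0,
\end{equation}
and near the origin $\mu_A$ has the density
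\begin{equation}\label{eq:f-series}
f_A(x)=\frac1{2\pi d}\sum_{\nu\ge\theta}\nu K_\nu\sin\frac{\pi\nu}2\;|x|^{\nu-1}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alg} and Puiseux's theorem,
$\Tr W(u)=\sum_{\nu\ge\theta}w_\nu u^{\nu-1}$ for small $u$ with $\Rea u>0$. Here
$w_\theta\ne0$, the $\nu$ are rationals with a common denominator, and the powers
are principal. Since $\Tr W(u)>0$ for $u>0$, the $w_\nu$ are real and
$w_\theta>0$.

As $u\downarrow0$ we have $u\Tr W(u)\to d\cdot\mu_A(\{0\})$. So $\theta\ge0$, and
$A$ is full exactly when $\theta>0$. Also $\theta\le1$, since otherwise
$W(u)\to0$, contradicting \eqref{eq:speicher}. Integrating $\Phi_A'=2\Tr W$ shows
that $\Phi_A(0)$ is finite exactly when $\theta>0$, and then gives
\eqref{eq:phi-series} with $K_\nu=2w_\nu/\nu$.

The series extends $\Tr W$ continuously to $u=-ix$ for small real $x\neq0$. By
Stieltjes inversion, $\mu_A$ has there the density $(\pi d)^{-1}\Rea\Tr W(-ix)$.
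This is \eqref{eq:f-series}, because
$\Rea\,(-ix)^{\nu-1}=\sin(\pi\nu/2)\,|x|^{\nu-1}$.
\end{proof}

\section{Invariance under scaling, and direct sums}\label{sec:inv}

\begin{lemma}[Changes of variables]\label{lem:rules}
The following hold for arbitrary pencils and $u\ge0$.
\begin{enumerate}
\item[(a)] $\Phi_A$ depends only on $\eta_A$. In particular, it is unchanged by
$A_i\mapsto\sum_j\omega_{ij}A_j$ when $(\omega_{ij})$ is unitary.
\item[(b)] If $B_i=LA_iR$ with $L,R$ invertible, then for some $\kappa\geq1$
depending only on $L$ and $R$,
\[
\Phi_A(u/\kappa)\le\Phi_B(u)-\log|\det LR|^2\le\Phi_A(\kappa u).
\]
If $L$ and $R$ are unitary, then $\Phi_B=\Phi_A$.
\item[(c)] $\Phi_{A\oplus B}=\Phi_A+\Phi_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\sum_i\|PA_iQ\|^2=\Tr\bigl(P^*P\,\eta_A(QQ^*)\bigr)$.

(b) Let $\kappa$ be the largest squared operator norm of $L^{\pm1}$ and
$R^{\pm1}$. Comparing term by term,
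\[
\EE^A_{u/\kappa}(PL,RQ)\le\EE^B_u(P,Q)-\log|\det LR|^2\le\EE^A_{\kappa u}(PL,RQ).
\]

(c) Take $P$ and $Q$ upper triangular. Deleting their off-diagonal blocks preserves
the determinants and increases none of the norms in \eqref{eq:energy}. On block
diagonal pairs, $\EE_u$ is additive.
\end{proof}

In the setting of (b), taking $u=0$ gives $\Phi_B(0)=\Phi_A(0)+\log|\det LR|^2$.
When these values are finite, it follows that
\begin{equation}\label{eq:sandwich}
\Phi_A(u/\kappa)-\Phi_A(0)\le\Phi_B(u)-\Phi_B(0)\le\Phi_A(\kappa u)-\Phi_A(0).
\end{equation}

\begin{proof}[Proof of Theorem A]
The first claim is Proposition~\ref{prop:density}, with $\alpha=1-\theta$. Next,
$\eta_B$ is the covariance map of the pencil $(bA_ib^*)$. By
Lemma~\ref{lem:rules}(a,b), $\Phi_B(0)$ is finite and \eqref{eq:sandwich} holds.
So $B$ is full and has the same $\theta$ as $A$.
\end{proof}

\part{Singularities of binary pencils}

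\section{Cells of all three types: the Jordan block}\label{sec:cells}

Let $N=N_n$ be the $n\times n$ matrix with ones on the superdiagonal and zeros
elsewhere. For $\lambda\in\C$, let $J_{n,\lambda}$ be the pencil
$(I,\lambda I+N)$.

\begin{proposition}[Potential of a Jordan block]\label{prop:block}
Put $c=1+|\lambda|^2$ and $\eps=(u^2c^{1-2n})^{1/(n+1)}$. Then, as
$u\downarrow0$,
\[
\Phi_{J_{n,\lambda}}(u)=n(1+\log c)+(n+1)\eps+O(\eps^2).
\]
\end{proposition}

\begin{proof}
Completing the square gives
$\|X\|^2+\|\lambda X+Z\|^2=c\|X+\bar\lambda Z/c\|^2+\|Z\|^2/c$. Take $X=PQ$ and
$Z=PNQ$, and let $M=I+\bar\lambda N/c$, an upper triangular matrix with unit
diagonal. Then
\begin{equation}\label{eq:square}
\EE_u(P,Q)=c\|PMQ\|^2+\frac1c\|PNQ\|^2+u\|P\|^2+u\|Q\|^2-\log|\det PQ|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1: Lower bound.}
Let $P,Q$ be upper triangular, and put $p_k=|P_{kk}|^2$, $q_k=|Q_{kk}|^2$ and
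$\Delta=c^n|\det PQ|^2$. In the four norms of \eqref{eq:square}, keep only the
diagonal of $PMQ$, the superdiagonal of $PNQ$, and the entries $P_{nn}$ and
$Q_{11}$. This leaves two groups of terms:
\begin{align*}
&cp_1q_1,\ \dots,\ cp_nq_n
&&\text{($n$ terms, with product $\Delta$)},\\
&uq_1,\ \frac{p_1q_2}c,\ \dots,\ \frac{p_{n-1}q_n}c,\ up_n
&&\text{($n+1$ terms, with product $\eps^{n+1}\Delta$)}.
\end{align*}
The AM--GM inequality, applied to each group, gives
\[
\EE_u(P,Q)\ge n\Delta^{1/n}+(n+1)\,\eps\,\Delta^{1/(n+1)}-\log\Delta+n\log c .
\]
For $\eps<1$, the inequality $e^s\ge1+s$ yields
\[
\Delta^{1/n}\ge(1-\eps)e^{\eps}\Delta^{1/n}
\ge(1-\eps)\Bigl(1+\eps+\frac{\log\Delta}n\Bigr),
\qquad
\Delta^{1/(n+1)}\ge1+\frac{\log\Delta}{n+1}.
\]
On substitution the terms in $\log\Delta$ cancel, and
\[
\EE_u(P,Q)\ge n(1+\log c)+(n+1)\eps-n\eps^2 .
\]

\smallskip\noindent\textbf{Step 2: Upper bound.}
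We make each term of the first group equal to $1$ and each term of the second
equal to $\eps$. Put $t=c\sqrt\eps$ and
\[
D=\sqrt{\eps/u}\;\diag(1,t,\dots,t^{n-1}),\qquad P=c^{-1/2}D^{-1},\qquad Q=M^{-1}D .
\]
Then $\sqrt c\,PMQ=I$ and $|\det PQ|^2=c^{-n}$, so the first and last terms of
\eqref{eq:square} add up to $n(1+\log c)$. From $D^{-1}ND=tN$ and the definition
of $\eps$,
\begin{equation}\label{eq:test}
\begin{aligned}
c^{-1/2}PNQ&=\sqrt\eps\;N\,(I+\bar\lambda\sqrt\eps\,N)^{-1},\\
\sqrt u\,P&=\sqrt\eps\;\diag(t^{n-1},\dots,t,1),\\
\sqrt u\,Q&=\sqrt\eps\;M^{-1}\diag(1,t,\dots,t^{n-1}).
\end{aligned}
\end{equation}
In these three matrices, the $n+1$ entries kept in Step~1 equal $\sqrt\eps$, and
all other entries are $O(\eps)$. So the three middle terms of \eqref{eq:square}
add up to $(n+1)\eps+O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
We have $F_n^2=I$ and $G_nF_n=N_n$. Multiplying a cell on the right by its first
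coefficient, which is unitary, therefore turns it into
\begin{equation}\label{eq:cells}
J_{n,0}\quad\text{(Type I)},\qquad J_{n,a}\quad\text{(Type II)},\qquad
J_{m,\beta}\oplus J_{m,\bar\beta}\quad\text{(Type III)}.
\end{equation}
In each case there are $d/n$ blocks, each of size $n=n^*$ and with
$|\lambda|=\gamma$. By Lemma~\ref{lem:rules}(b,c) and
Proposition~\ref{prop:block},
\[
\Phi_A(u)=d(1+\log c)+\frac dn\,(n+1)\,c^{-\frac{2n-1}{n+1}}\,u^\theta+O(u^{2\theta}),
\qquad\theta=\frac2{n+1}.
\]
This identifies all terms of \eqref{eq:phi-series} with $\nu<2\theta$, and
\eqref{eq:f-series} gives the stated formula.
\end{proof}

\section{Type III cells: spectral coincidence}\label{sec:III}

\begin{proof}[Proof of Theorem C]
Let $A$ be the Type~III cell and $B$ the sum of the two Type~II cells.

Write $\lambda=|\lambda|\omega$ with $|\omega|=1$, and put
$U=\diag(\omega,\dots,\omega^m)$. Then
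$\bar\omega\,U^*(\lambda I+N)U=|\lambda|I+N$. By Lemma~\ref{lem:rules}(a,b), the
potential of $J_{m,\lambda}$ therefore depends on $\lambda$ only through
$|\lambda|$. So \eqref{eq:cells} gives $\Phi_A=\Phi_B$. By
Proposition~\ref{prop:var}, the Cauchy transforms of $\mu_A$ and $\mu_B$ agree on
the positive imaginary axis, and hence $\mu_A=\mu_B$.

The covariance map of a Hermitian pencil determines the sums
$\sum_i(A_i)_{jk}(A_i)_{j'k'}$, and so the quadratic form
$H\mapsto\sum_i(\Tr HA_i)^2$ on Hermitian matrices. The zero set of this form is
the orthogonal complement of $\operatorname{span}_\R\{A_i\}$. Symmetric
scalability would thus imply
\[
\operatorname{span}_\R\{B_1,B_2\}=b\,\operatorname{span}_\R\{A_1,A_2\}\,b^* .
\]
For real $(x_1,x_2)\ne0$, \eqref{eq:cells} gives
$|\det(x_1A_1+x_2A_2)|=|x_1+\beta x_2|^{2m}\ne0$. So the right side is
two-dimensional and its nonzero elements are invertible. The left side cannot have
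both properties, because $B_2-|\beta|B_1=G_m\oplus G_m$ is singular.
\end{proof}

\section{Classification for general binary pencils}\label{sec:class}

A real rotation of $(A_1,A_2)$ does not change $\eta_A$. For a regular pencil we
may therefore assume that $A_1$ is invertible, and we do so in this section. The
Jordan blocks of the pencil are then those of $A_1^{-1}A_2$. If the columns of $R$
form a Jordan basis for this matrix and $L=R^{-1}A_1^{-1}$, then
\begin{equation}\label{eq:jordan}
(LA_1R,\,LA_2R)=\bigoplus_jJ_{n_j,\lambda_j}.
\end{equation}
We put $n=\max_jn_j$.

\subsection{The exponent}

\begin{proof}[Proof of Theorem B(ii)]
Let $A$ be regular. By Proposition~\ref{prop:block} and
Lemma~\ref{lem:rules}(c), the potential of the direct sum \eqref{eq:jordan} is
finite at $0$, and its increment is of exact order $u^{2/(n+1)}$. By
Lemma~\ref{lem:rules}(b) and \eqref{eq:sandwich}, the same holds for $\Phi_A$.
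Proposition~\ref{prop:density} shows that $A$ is full, with $\theta=2/(n+1)$, and
gives the asymptotics of $f_A$. The same argument, applied to a decomposition of
$A$ into cells, gives $\theta=2/(\max n^*+1)$; signs and the order of the
variables are immaterial by Lemma~\ref{lem:rules}(a). So $n=\max n^*$.

Now suppose that $A$ is not regular. By the generalized Schur decomposition
\cite[Thm.~7.7.1]{GVL}, there are unitaries $U,U'$ making both $UA_iU'$ upper
triangular. Since the determinant of the pencil vanishes identically, both have a
zero in some common diagonal position $k$. They then vanish at all positions
$(j,l)$ with $j\ge k\ge l$. Divide the first $k-1$ rows by $t$ and multiply the
first $k$ columns by $t$. As $t\to\infty$ the entries stay bounded, while
$|\det PQ|=t$ for the corresponding pair $(P,Q)$. Hence $\Phi_A(0)=-\infty$, and
$A$ is not full.
\end{proof}

In particular, the density of a regular pencil is bounded near $0$ exactly when
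$n=1$, that is, when \eqref{eq:jordan} is diagonal. This is the LR-semisimple case
of \cite{K-sing,K-alg}. The proofs of Theorems A, B and C are now complete.

\subsection{A complement: the constant}

The poles of $(zA_1-A_2)^{-1}$ are the eigenvalues $\lambda$ of $A_1^{-1}A_2$, and
their highest order is $n$. For each of them put
\[
c_\lambda=1+|\lambda|^2,\qquad
\Gamma_\lambda=\lim_{z\to\lambda}(z-\lambda)^n(zA_1-A_2)^{-1}.
\]
We write $s_j(X)$ for the singular values of $X$ in decreasing order, and
$\Tr|X|^\theta=\sum_js_j(X)^\theta$.

\begin{theorem}[The constant for a regular pencil]\label{thm:constant}
Let $\theta=2/(n+1)$. The constant in Theorem~B\textup{(ii)} is
\[
C=\frac{\sin\bigl(\pi/(n+1)\bigr)}{\pi d}\,\Lambda,
\qquad
\Lambda=\sum_\lambda c_\lambda^{-\frac{2n-1}{n+1}}\,\Tr|\Gamma_\lambda|^{\theta}.
\]
\end{theorem}

The proof follows that of Proposition~\ref{prop:block}, with a matrix form of
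AM--GM.

\begin{lemma}\label{lem:amgm}
If $X,Y,Z\in M_d(\C)$ and $Z^n=0$, then
\[
(n+1)\Tr|XZ^{n-1}Y|^{\theta}\le\|X\|^2+\|Z\|^2+\|Y\|^2 .
\]
\end{lemma}

\begin{proof}
For $1\le k\le n$, let $H_k$ be the orthogonal projection onto
$\ker Z^k\ominus\ker Z^{k-1}$. Then $H_jZH_k=0$ unless $j<k$. Hence
$Z^{n-1}=Z_1\cdots Z_{n-1}$ with $Z_k=H_kZH_{k+1}$, and
$\sum_{k=1}^{n-1}\|Z_k\|^2\le\|Z\|^2$. Put $Z_0=X$ and $Z_n=Y$. Horn's inequality
for the singular values of a product \cite[\S3.3]{HJ}, valid for every positive
exponent, and then AM--GM give
\[
\sum_js_j(Z_0\cdots Z_n)^\theta\le\sum_j\prod_{k=0}^ns_j(Z_k)^\theta
\le\frac1{n+1}\sum_{k=0}^n\|Z_k\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By Proposition~\ref{prop:density}, we must show that
$\Phi_A(u)-\Phi_A(0)\sim(n+1)\Lambda u^\theta$. List the eigenvalues with
multiplicity as $\zeta_1,\dots,\zeta_d$, with equal ones adjacent. By
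\eqref{eq:jordan}, Lemma~\ref{lem:rules} and Proposition~\ref{prop:block},
\begin{equation}\label{eq:phi0}
\Phi_A(0)=\log|\det A_1|^2+\sum_k(1+\log c_{\zeta_k}).
\end{equation}

\smallskip\noindent\textbf{Step 1: Lower bound.}
Let $(P,Q)$ minimize $\EE_u$, and put $B_i=PA_iQ$ and
$T=B_1^{-1}B_2=Q^{-1}A_1^{-1}A_2Q$. Multiplying $Q$ on the right by a unitary, we
make $T$ upper triangular with diagonal $(\zeta_k)$. Multiplying $P$ on the left by
a unitary, we make $B_1$ upper triangular with positive diagonal $(b_k)$. Then
$B_2=B_1T$ is upper triangular too. Let $U_i$ be the strictly upper part of $B_i$.
With $h(t)=t-\log t\ge1$, \eqref{eq:phi0} gives
\begin{equation}\label{eq:excess}
\Phi_A(u)-\Phi_A(0)=\sum_k\bigl(h(c_{\zeta_k}b_k^2)-1\bigr)
+\|U_1\|^2+\|U_2\|^2+u\|P\|^2+u\|Q\|^2 .
\end{equation}
All terms on the right are nonnegative, so each tends to $0$ with $u$. Thus
$B_1\to\diag(c_{\zeta_k}^{-1/2})$ and $T\to\diag(\zeta_k)$. The Riesz projection
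$\Pi_\lambda$ of $T$ at $\lambda$ is a fixed polynomial in $T$, so it tends to the
coordinate projection $E_\lambda$ onto $\{k:\zeta_k=\lambda\}$. Put
\[
X_\lambda=\sqrt u\,Q\Pi_\lambda,\qquad
Z_\lambda=c_\lambda^{-1}(T-\lambda)\Pi_\lambda,\qquad
Y_\lambda=\sqrt{u/c_\lambda}\;\Pi_\lambda B_1^{-1}P .
\]
Then $Z_\lambda^n=0$. Since $(zA_1-A_2)^{-1}=Q(z-T)^{-1}B_1^{-1}P$, we also have
\[
X_\lambda Z_\lambda^{n-1}Y_\lambda=u\,c_\lambda^{1/2-n}\,\Gamma_\lambda .
\]
Both $\Pi_\lambda$ and $c_\lambda^{-1/2}\Pi_\lambda B_1^{-1}$ tend to $E_\lambda$,
and $\sum_\lambda E_\lambda=I$. Therefore
\[
\sum_\lambda\bigl(\|X_\lambda\|^2+\|Y_\lambda\|^2\bigr)
=(1+o(1))\bigl(u\|Q\|^2+u\|P\|^2\bigr).
\]
Let a superscript $(\lambda)$ denote the diagonal block cut out by $E_\lambda$.
From $Z_\lambda=\Pi_\lambda Z_\lambda\Pi_\lambda$ we get
$\|Z_\lambda\|\le(1+o(1))\|Z_\lambda^{(\lambda)}\|$. By triangularity,
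\[
Z_\lambda^{(\lambda)}=c_\lambda^{-1}\bigl(T^{(\lambda)}-\lambda\bigr)
=c_\lambda^{-1}\bigl(B_1^{(\lambda)}\bigr)^{-1}
\bigl(U_2^{(\lambda)}-\lambda U_1^{(\lambda)}\bigr).
\]
Since $(B_1^{(\lambda)})^{-1}\to\sqrt{c_\lambda}\,I$, the Cauchy--Schwarz
inequality gives
\[
\|Z_\lambda\|^2\le(1+o(1))\bigl(\|U_1^{(\lambda)}\|^2+\|U_2^{(\lambda)}\|^2\bigr).
\]
Summing Lemma~\ref{lem:amgm} over $\lambda$ and comparing with \eqref{eq:excess},
we obtain
\[
(n+1)\Lambda u^\theta\le(1+o(1))\bigl(\Phi_A(u)-\Phi_A(0)\bigr).
\]

\smallskip\noindent\textbf{Step 2: Upper bound.}
For block $j$ of \eqref{eq:jordan}, let $v_j$ be the first of its columns in $R$
and $y_j^*$ the last of its rows in $L$. Then $\Gamma_\lambda=\sum_jv_jy_j^*$,
summed over the blocks with $\lambda_j=\lambda$ and $n_j=n$. The range of
$\Gamma_\lambda$ is the image of the root space at $\lambda$ under
$(A_1^{-1}A_2-\lambda)^{n-1}$. In the usual construction of a Jordan basis, the
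eigenvectors $v_j$ of the chains of length $n$ may be any basis of this image. We
choose orthonormal left singular vectors of $\Gamma_\lambda$. Then
$y_j^*=v_j^*\Gamma_\lambda$, so the numbers $\sigma_j=\|y_j\|$ are the nonzero
singular values of $\Gamma_\lambda$. For blocks with $n_j<n$ put $\sigma_j=1$.

Let $P_j,Q_j,\eps_j$ be given by Step~2 of Proposition~\ref{prop:block} for
$J_{n_j,\lambda_j}$, with $\sigma_ju$ in place of $u$. Take
\[
P=\Bigl(\bigoplus_j\sigma_j^{-1/2}P_j\Bigr)L,\qquad
Q=R\Bigl(\bigoplus_j\sigma_j^{1/2}Q_j\Bigr).
\]
By \eqref{eq:test} and \eqref{eq:phi0},
\[
\EE_u(P,Q)-\Phi_A(0)
=\sum_j\eps_j\bigl(n_j-1+\sigma_j^{-2}\|y_j\|^2+\|v_j\|^2+o(1)\bigr).
\]
If $n_j<n$, then $\eps_j=o(u^\theta)$. If $n_j=n$, the bracket is $n+1+o(1)$ and
$\eps_j=c_{\lambda_j}^{-(2n-1)/(n+1)}(\sigma_ju)^\theta$. The sum is therefore
$(n+1)\Lambda u^\theta+o(u^\theta)$.
\end{proof}

\appendix

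\section{Algebraicity of the Cauchy transform}\label{app:alg}

This is the Jacobian argument of \cite[\S6]{AZ} and \cite{K-sing}, written with
derivations.

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Let $\mathbb K$ be the field of meromorphic functions on $\{\Rea u>0\}$ generated
over $\C(u)$ by the entries of $W$. In characteristic zero, a finitely generated
field extension is algebraic if it has no nonzero derivation that vanishes on the
base field \cite[Ch.~VIII, \S5]{Lang}. Let $\partial\colon\mathbb K\to\mathbb K$ be
a derivation vanishing on $\C(u)$. Applying it entrywise to
$W^{-1}=uI+\eta_A(W)$ gives
\[
\partial W=-W\,\eta_A(\partial W)\,W .
\]
When $\Rea u$ is large, the map $X\mapsto W(u)\eta_A(X)W(u)$ is a strict
contraction. So the meromorphic matrix $\partial W$ vanishes there, and hence
identically. Thus $\partial=0$.
\end{proof}

\end{document}
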